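\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\usection}[1]{\section*{\textbf{#1}}}

\title{Trees, webs, and cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

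\begin{document}

\begin{abstract}
Fomin and Pylyavskyy conjectured that the cluster variables in a ring of $\SL_3$ invariants can be recognized by means of trees. We prove that every web which their arborization algorithm turns into a tree defines, up to sign, a cluster monomial, and hence a cluster or coefficient variable when it is irreducible. We also show that the mere existence of a tree is not enough: for $N\ge10$, the Grassmannian $\Gr_{3,N}$ has an irreducible web invariant which is given by a tree diagram and is not a cluster variable. This disproves their conjectural description of all cluster variables in its original form.
\end{abstract}

\maketitle
\tableofcontents

\usection{Introduction}

The cluster variables of a Grassmannian \cite{Sc} are produced by a recursion which, apart from a few special cases, never stops. The definition therefore gives no way of recognizing one. For the Grassmannians $\Gr_{3,N}$, and more generally for the rings of $\SL_3$ invariants of vectors and covectors, S.~Fomin and P.~Pylyavskyy \cite{FP} proposed a test that makes no reference to mutations. Cluster variables should be those members of G.~Kuperberg's web basis \cite{Ku} which do not factor and which can be redrawn as trees, with crossings allowed. They made this precise in two ways.
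\begin{itemize}
\item The \emph{tree conjecture} \cite[Conjecture~10.1]{FP} says that the cluster and coefficient variables are exactly the indecomposable web invariants that are equal to the invariant of some tree diagram.
\item The \emph{arborization conjecture} \cite[Conjecture~10.6]{FP} gives the same description, but asks that the tree be obtained from the web by an explicit simplification algorithm.
\end{itemize}

Each conjecture has two halves. To prove necessity, one starts from a sequence of mutations and looks for a picture. To prove sufficiency, one has only the picture, and must show that a sequence of mutations exists. This paper is about sufficiency. It is the half that certifies a given invariant as a cluster variable, as is needed for instance in the study of scattering amplitudes \cite{RSV}.

Sufficiency was known for trees without crossings \cite[Corollary~8.10]{FP}, for the Grassmannians of finite type, and for the webs of Pl\"ucker degree two studied in \cite{LY}. Further cases are obtained by applying quasi-homomorphisms, such as C.~Fraser's braid group action \cite{Fr} or the promotion maps of \cite{EPSTW}. Fraser used his action, together with the finite mutation type of $\Gr_{3,9}$, to prove most of the conjectures of \cite{FP} for that Grassmannian. We know of no earlier result that covers all arborizable webs on $\Gr_{3,N}$ for any $N\ge10$.

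It turns out that the two conjectures have different fates.
\begin{itemize}
\item Arborization is sufficient. For every signature, a web that the algorithm turns into a tree defines a cluster monomial up to sign (Theorem~\ref{th:main}). If the invariant is irreducible, it is thus a cluster or coefficient variable up to sign.
\item The tree conjecture is false, already for four vectors and three covectors, and for $\Gr_{3,N}$ with $N\ge10$ (Theorem~\ref{th:counter}).
\end{itemize}
Two things are not proved here. We do not prove the necessity half of the arborization conjecture. Also, we read ``does not factor'' as irreducibility, whereas \cite{FP} uses the formally weaker condition of indecomposability, expected there to be equivalent; see Remark~\ref{rem:scope}.

The difficulty in Theorem~\ref{th:main} is that the tree need not grow inward from the boundary. Its branches may begin in the middle of the disk and spiral outward. We deal with this by redrawing the tree as a \emph{circuit}, a planar network in which every crossing is absorbed into a node that makes sense for arbitrary inputs. Any wire of a circuit that is visible from the boundary can be cut. A Poisson bracket computation, in the spirit of W.~Goldman's \cite{Go}, identifies the regluing with a freezing operator. These operators preserve cluster monomials by a theorem of F.~Qin \cite{Qin}, which builds on work of G.~Muller \cite{Mu}. The passage from webs to circuits is a discrete Gauss--Bonnet argument, based on the nonpositive curvature of non-elliptic webs \cite{Ku,FKK}. Our picture of trees with constrained crossings was suggested by the rigid honeycombs of \cite{BCDLT}.

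\smallskip
\centerline{------------}
\smallskip

Sections~\ref{sec:webs} and~\ref{sec:cluster} review webs and the facts we need about cluster monomials. Circuits are defined in Section~\ref{sec:circuits}. Section~\ref{sec:results} states the results, and Section~\ref{sec:example} displays the counterexample. The proofs follow. Sections~\ref{sec:subst} and~\ref{sec:proof-circuits} show that circuits compute cluster monomials. Sections~\ref{sec:layouts} and~\ref{sec:proof-main}, which are purely combinatorial, convert an arborizable web into a circuit. Section~\ref{sec:proof-counter} verifies the counterexample.

\usection{Preliminaries}

\section{Webs and arborization}
\label{sec:webs}

Let $V=\CC^3$ with its standard volume form. Two vectors, or two covectors, are said to have the same \emph{variance}. The cross product of two vectors is a covector, and vice versa. We write $\la\ ,\ \ra$ for the pairing of a vector and a covector, in either order. If $a$ and $b$ have one variance and $c$ has the other, then
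\begin{equation}
\label{eq:cross}
(a\times b)\times c=\la a,c\ra\, b-\la b,c\ra\, a .
\end{equation}

A \emph{signature} $\sigma$ is a cyclic sequence of vertices on the boundary of a disk, each carrying a variable vector ($\bullet$) or covector ($\circ$). Let $R_\sigma$ be the ring of $\SL(V)$-invariant polynomials in these variables. It is a unique factorization domain. For $N$ vectors $v_1,\dots,v_N$ we write $R_{0,N}$. This is the homogeneous coordinate ring of $\Gr_{3,N}$, with Pl\"ucker coordinates $P_{ijk}=\det(v_i,v_j,v_k)$.

A \emph{tensor diagram} $D$ is a bipartite graph consisting of the boundary vertices and some trivalent internal vertices. Contracting volume tensors along its edges gives an invariant $[D]\in R_\sigma$; see \cite[Section~4]{FP}. The cyclic orders at the internal vertices affect only the sign of $[D]$, and we suppress them. When we speak of cycles, trees or connectedness in $D$, each edge that ends on the boundary is understood to have its own endpoint. A \emph{tree diagram} is a connected diagram without cycles; it may have crossings.

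A \emph{non-elliptic web} is a diagram drawn in the disk without crossings, with no multiple edges and no $4$-cycle of internal vertices. The invariants of these webs, called \emph{web invariants}, form a basis of $R_\sigma$ \cite{Ku}, \cite[Theorem~5.2]{FP}. In particular they are nonzero. A web invariant is \emph{indecomposable} if it is not a product of two others.

If deleting an edge of $D$ splits off a tree, we call that tree, together with the edge, a \emph{branch}. Its \emph{type} is its isomorphism class as a rooted tree with leaves labeled by boundary vertices. Thus a type is either a boundary vertex or an unordered formal product $ab$ of two types. Reading products as cross products, a type determines a vector or covector up to sign.

\begin{definition}[{\cite[Definition~10.3]{FP}}]
\label{def:step}
Suppose that $D$ contains a path of three internal vertices $p,m,q$, and that branches of the same type $s$ are attached to $p$ and to $q$. Let $e_p,e_m,e_q$ be the remaining edges at the three vertices. An \emph{arborizing step} replaces the path by one vertex, joined to $e_p$, $e_q$ and one copy of $s$, and attaches the other copy of $s$ to $e_m$.
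\end{definition}

A step preserves $[D]$ up to sign, because $(s\times u)\times(s\times w)=\det(s,u,w)\,s$. It disconnects a connected diagram exactly when $e_m$ lies on no cycle. The \emph{arborization algorithm} applies steps for as long as possible. It is confluent: the output does not depend on the choices made \cite[Theorem~10.5]{FP}.

\section{Cluster monomials}
\label{sec:cluster}

Let $\sigma$ have at least five vertices and be \emph{non-alternating}, meaning that some two adjacent vertices have the same variance. Then $R_\sigma$ is a cluster algebra \cite[Theorem~8.1]{FP}; for $R_{0,N}$ this is the structure of \cite{Sc}. A \emph{cluster monomial} is a monomial in the elements of one extended cluster, coefficient variables included. We call $z$ a \emph{signed cluster monomial} if $z$ or $-z$ is a cluster monomial. The elements of an extended cluster are irreducible and pairwise non-proportional (see \cite{GLS}). Hence a Laurent monomial in them which lies in $R_\sigma$ is a cluster monomial.

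We use two more results of \cite{FP}. First, a tree drawn without crossings defines a cluster or coefficient variable \cite[Corollary~8.10]{FP}. Second, adding an unused boundary vertex, or writing a covector as the cross product of two adjacent vectors, embeds one ring $R_\sigma$ in another as a \emph{cluster subalgebra} \cite[Theorems~8.8--8.9]{FP}. This means that a seed of the smaller ring is obtained from a seed of the larger by freezing some variables and deleting some frozen ones.

\begin{lemma}
\label{lem:stable}
An element $z$ of a cluster subalgebra $\Acal'\subset\Acal$ is a cluster monomial of $\Acal'$ if and only if it is a cluster monomial of $\Acal$.
\end{lemma}

\begin{proof}
One direction is clear. For the other, let $S$ be the set of mutable variables that are frozen or deleted in passing to $\Acal'$. By the Laurent phenomenon for $\Acal'$ \cite[Theorem~3.5]{FP}, no $s\in S$ occurs in the denominator of $z$. We now use three theorems of P.~Cao and F.~Li \cite{CL}.
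\begin{itemize}
\item The exponent of $s$ in the denominator of a cluster variable $y\ne s$ is nonnegative, and it vanishes only if $y$ and $s$ are compatible.
\item Pairwise compatible cluster variables lie in a common cluster.
\item The seeds containing $S$ are connected by mutations that keep $S$.
\end{itemize}
The first shows that every factor of $z$ is compatible with every $s\in S$. By the other two, $z$ is a monomial in an extended cluster of $\Acal'$ and the deleted variables. The latter do not occur, since $z\in\Acal'$.
\end{proof}

We may therefore always write covectors as cross products of consecutive columns, add unused columns, and work in some $R_{0,N}$. This also gives a meaning to cluster monomials for signatures that are short or alternating.

For rational functions of the entries of $v_1,\dots,v_N$, let $\partial_i$ be the gradient with respect to $v_i$, and put
\begin{equation}
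\label{eq:bracket}
\{f,g\}=\sum_{i,j}\sgn(j-i)\,\la\partial_if,v_j\ra\,\la\partial_jg,v_i\ra,
\qquad
\delta_x=x^{-1}\{x,\cdot\,\}.
\end{equation}
On $R_{0,N}$ this is the standard Poisson bracket, the classical limit of the quantum Grassmannian. It is compatible with the cluster structure \cite{GSV,GL,JKS}. That is, in every seed $\{x_i,x_k\}\in\mathbb Z\,x_ix_k$, and
\begin{equation}
\label{eq:compatible}
\{x_i,\hat y_k\}=0\quad(i\ne k),\qquad \{x_k,\hat y_k\}=\kappa\,x_k\hat y_k .
\end{equation}
Here $\hat y_k$ is the ratio of the two terms in the exchange relation of $x_k$, and the integer $\kappa\ne0$ does not depend on $k$.

\begin{lemma}
\label{lem:extreme}
Let $x$ and $z$ be cluster monomials of $R_{0,N}$. Then $z$ is a sum of eigenvectors of $\delta_x$ with distinct integer eigenvalues. Each of the two summands with extreme eigenvalue is a Laurent monomial in an extended cluster that contains all factors of $x$. In particular, if $z$ is an eigenvector of $\delta_x$, then $xz$ is a cluster monomial.
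\end{lemma}

\begin{proof}
Choose a seed in which $x=\prod x_i^{a_i}$, and let $I$ be the set of mutable $i$ with $a_i>0$. Write $z=\mathbf x^gF(\hat y)$, where $F$ is a polynomial with constant term~$1$. By \eqref{eq:compatible}, the term $\mathbf x^g\hat y^n$ has eigenvalue $\kappa\sum_{i\in I}a_in_i$ plus a constant. So one extreme summand is obtained by setting $\hat y_i=0$ for $i\in I$. Qin's theorem \cite[Theorem~1.1]{Qin} states that this operation gives a cluster monomial of the seed with $I$ frozen, times a Laurent monomial in its frozen variables. Reversing all arrows of the quiver keeps the cluster variables and inverts each $\hat y_k$. This gives the other extreme.
\end{proof}

\section{Circuits}
\label{sec:circuits}

\begin{definition}
\label{def:circuit}
A \emph{circuit} is a finite directed graph drawn in the disk without crossings. Its edges, called \emph{wires}, carry vectors or covectors. The wires entering a node are its \emph{inputs}, and those leaving it are its \emph{outputs}. There are four kinds of nodes.
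\begin{itemize}
\item A \emph{source} is a boundary vertex. It has one output, carrying its variable.
\item A \emph{splitter} has one input, which it copies to all its outputs.
\item A \emph{gate} has two inputs $a,b$ of the same variance. Each output carries $a$, $b$ or $a\times b$. The wires around the gate can be divided into two arcs, one containing all the $a$'s and the other all the $b$'s, inputs included.
\item A \emph{root} has two inputs $a,b$ of opposite variance and no outputs. We call $\la a,b\ra$ a \emph{value} of the circuit.
\end{itemize}
An output that copies an input depends on that input only, while an output $a\times b$ depends on both inputs. We require this dependence relation to have no cycles. All wires then carry well-defined polynomials.
\end{definition}

The underlying graph may still have directed cycles.

\begin{example}
Let $u_1,\dots,u_6$ be alternately vectors and covectors. Form $u_1\times u_3$ at the center of the disk. Let the result spiral outward, taking cross products with $u_4,u_5,u_6,u_1,u_2,\dots$ in turn, and finally pair it with a seventh variable. The wire carrying $u_i$ runs inward and passes through one gate in each turn of the spiral. This is a circuit, whatever the number of turns.
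\end{example}

\usection{Results}

\section{Main results}
\label{sec:results}

\begin{theorem}
\label{th:main}
Let $\sigma$ be a non-alternating signature with at least five vertices, and let $W$ be a non-elliptic web of signature $\sigma$. If the arborization algorithm turns $W$ into a tree diagram, then $[W]$ is a signed cluster monomial of $R_\sigma$.
\end{theorem}

\begin{corollary}
\label{cor:main}
An irreducible web invariant whose web arborizes to a tree diagram is, up to sign, a cluster or coefficient variable.
\end{corollary}

Theorem~\ref{th:main} will be deduced from a statement in which webs do not appear.

\begin{theorem}
\label{th:circuits}
Every nonzero value of a circuit is a signed cluster monomial. So is the product of all its nonzero values.
\end{theorem}

The algorithm in Corollary~\ref{cor:main} cannot be replaced by the existence of a tree.

\begin{theorem}
\label{th:counter}
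Let $R$ be $R_\sigma$ with $\sigma=[\bullet\bullet\circ\bullet\circ\bullet\,\circ]$, or $R_{0,N}$ with $N\ge10$. Then $R$ contains an irreducible, hence indecomposable, web invariant which is the invariant of a tree diagram but is not a signed cluster monomial. Thus \cite[Conjecture~10.1]{FP} is false.
\end{theorem}

\begin{remark}
\label{rem:scope}
Irreducibility is a necessary condition for being a cluster variable. In \cite[Conjecture~10.6]{FP} the hypothesis is indecomposability. We do not prove that the two are equivalent for arborizable webs. By Theorem~\ref{th:main}, this would follow up to sign from \cite[Conjecture~9.3]{FP}, according to which every cluster monomial is a web invariant.
\end{remark}

\section{A tree that is not a cluster variable}
\label{sec:example}

Let $u_0,\dots,u_6$ be the boundary variables in clockwise order, with $u_0,u_1,u_3,u_5$ vectors and $u_2,u_4,u_6$ covectors. For a vector $y$, define the covector
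\[
\Phi(y)=\bigl(\bigl(\bigl((y\times u_1)\times u_2\bigr)\times u_3\bigr)\times u_4\bigr)\times u_5 .
\]
The invariant in Theorem~\ref{th:counter} is, up to sign,
\begin{equation}
\label{eq:z}
z=\bigl\la\,\Phi\bigl(\Phi(u_0)\times u_6\bigr),\,u_0\bigr\ra .
\end{equation}
It is given by a caterpillar tree whose leaves, in order, are
\[
0,1,2,3,4,5,6,1,2,3,4,5,0 .
\]
Its web $W_0$ has $23$ internal vertices and consists of
\begin{itemize}
\item a closed path $u_0,a_1,m_1,b_1,a_2,m_2,b_2,\dots,a_5,m_5,b_5,c,d,u_0$ that goes once around the disk;
\item outside this path, the edges $a_iu_i$ and $b_iu_i$ for $1\le i\le5$, and the edge $cu_6$;
\item inside it, a hexagon $h_1\cdots h_6$, the edges $h_im_i$ for $1\le i\le5$, and the edge $h_6d$.
\end{itemize}
The bounded faces are seven hexagons and the five quadrilaterals $u_ia_im_ib_i$, so $W_0$ is non-elliptic. The arborization algorithm removes the quadrilaterals but cannot remove the central hexagon.

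Fomin and Pylyavskyy had already found a \emph{decomposable} web invariant that is given by a tree and is not a cluster monomial \cite[Section~10]{FP}. This is why their conjecture assumes indecomposability. The invariant \eqref{eq:z} shows that the assumption does not remove the phenomenon. For $\Gr_{3,10}$, we substitute
\begin{equation}
\label{eq:columns}
(u_1,\dots,u_6,u_0)=(v_1,\ v_2\times v_3,\ v_4,\ v_5\times v_6,\ v_7,\ v_8\times v_9,\ v_{10}),
\end{equation}
and $z$ becomes a polynomial of degree six in the Pl\"ucker coordinates.

\usection{Proofs}

\section{Substitution}
\label{sec:subst}

Let $u_1,\dots,u_n$ be the boundary variables in clockwise order, and fix a nonzero multihomogeneous invariant $x$. Let $\KK$ be the field of rational functions in the entries of the underlying columns. The derivation $\delta=\delta_x$ acts entrywise on vectors and covectors over $\KK$, and $\mathfrak{sl}_3(\KK)$ acts on them as usual. We say that $t$ is \emph{parallel for} $M\in\mathfrak{sl}_3(\KK)$ if
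\[
\delta t-Mt\in\CC\,t .
\]
Suppose that $a$ and $b$ are parallel for the same $M$. By the Leibniz rule, $a\times b$ is then parallel for $M$, or $\la a,b\ra$ is an eigenvector of $\delta$, according to the variances.

Now suppose that $x$ is expressed as a function of a vector or covector $c$ and of other arguments, homogeneous of degree $d$ in $c$, with gradient $\eta$. The \emph{current} of $c$ is the element $J\in\mathfrak{sl}_3(\KK)$ such that $\tr(JM)=x^{-1}\la\eta,Mc\ra$ for all $M\in\mathfrak{sl}_3(\KK)$. Explicitly,
\begin{equation}
\label{eq:current}
Jy=\begin{cases}
\phantom{-}x^{-1}\la\eta,y\ra\,c-\frac d3\,y&\text{if $y$ has the variance of $c$,}\\[2pt]
-x^{-1}\la c,y\ra\,\eta+\frac d3\,y&\text{otherwise.}
\end{cases}
\end{equation}
Since $\la\eta,c\ra=d\,x$, we obtain:
\begin{equation}
\label{eq:constant}
\text{$J$ acts by a constant on $c$, and on every $y$ with $\la c,y\ra=0$.}
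\end{equation}
Let $J_i$ be the current of $u_i$. Invariance of $x$ gives $\sum J_i=0$. Put
\[
M_j=2(J_1+\dots+J_j).
\]

\begin{lemma}
\label{lem:boundary}
The variable $u_j$ is parallel for $\sum_{i<j}J_i-\sum_{i>j}J_i$. Hence it is parallel for both $M_{j-1}$ and $M_j$.
\end{lemma}

\begin{proof}
For a column $v_j$, formula \eqref{eq:bracket} reads
\[
\delta v_j=x^{-1}\sum_i\sgn(j-i)\la\partial_ix,v_j\ra\,v_i .
\]
Compare this with \eqref{eq:current}. The current of a covector $v_j\times v_{j+1}$ is the sum of the currents of its two columns. The term of $\delta v_j$ with $i=j+1$ is proportional to $v_{j+1}$, and symmetrically, so these two terms do not contribute to $\delta(v_j\times v_{j+1})$. This proves the first claim. The matrix in it equals $M_{j-1}+J_j=M_j-J_j$, so the second follows from \eqref{eq:constant}.
\end{proof}

\begin{proposition}
\label{prop:subst}
Suppose that $u_j$ and $u_{j+1}$ have opposite variance, and call them $w$ and $\xi$, in either order. Let $x=\la t,\xi\ra$ and $Y$ be signed cluster monomials, where $t$ involves neither $w$ nor $\xi$, and $Y$ does not involve $\xi$. Assume that $Y$ is an eigenvector of $\delta_x$ and that $t$ is parallel for $M_j$. Then $Y|_{w=t}$ is zero or a signed cluster monomial.
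\end{proposition}

\begin{proof}
Interchange the positions of $w$ and $\xi$ on the boundary. Each of $x$ and $Y$ omits one of them, so both remain signed cluster monomials by Lemma~\ref{lem:stable}. Let $\delta'$ be the derivation $\delta_x$ for the new order. Let $\KK_0$ be the field generated by the columns other than those of $w$. Since $x$ does not involve $w$, the derivations $\delta$ and $\delta'$ preserve $\KK_0$ and agree on it. Moreover $M_j$ has entries in $\KK_0$.

Put $\nabla=\delta-M_j$ and $\nabla'=\delta'-M_j$. These operators act on tensors, satisfy the Leibniz rule, and agree with $\delta$ and $\delta'$ on invariants. Write $Y=\Ycal(w,\dots,w)$, where $\Ycal$ is a symmetric $d$-linear form over $\KK_0$. Both $Y$ and $w$ are eigenvectors of $\nabla$, and the entries of $w$ are algebraically independent over $\KK_0$. Hence $\Ycal$ is an eigenvector of $\nabla$. So are $t$ and $\xi$. These three tensors are defined over $\KK_0$, so they are also eigenvectors of $\nabla'$. In particular, $\nabla'$ commutes with the projection
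\[
\Pi y=x^{-1}\la y,\xi\ra\,t .
\]

By Lemma~\ref{lem:boundary}, the interchange alters $\delta w$ by $\pm2J_\xi w$ modulo $\CC w$, where $J_\xi$ is the current of $\xi$. By \eqref{eq:current}, $J_\xi w=-\Pi w+\frac13w$. Thus $\nabla'w=\alpha w\pm2\Pi w$ for a constant $\alpha$. It follows that $w_1=\Pi w$ and $w_0=w-\Pi w$ are eigenvectors of $\nabla'$, with eigenvalues $\alpha\pm2$ and $\alpha$. Therefore
\[
Y=\sum_{k=0}^d\binom dk\,\Ycal(\underbrace{w_1,\dots,w_1}_{k},w_0,\dots,w_0)
\]
is the decomposition of $Y$ into eigenvectors of $\delta'$, and the eigenvalue is strictly monotone in $k$. The term with $k=d$ is
\[
x^{-d}\la w,\xi\ra^d\;Y|_{w=t}.
\]
If it is nonzero, Lemma~\ref{lem:extreme} shows that it is, up to sign, a Laurent monomial in an extended cluster containing the factors of $x$. Now $\pm\la w,\xi\ra$ is the determinant of three consecutive columns, which is a coefficient variable. So $\pm Y|_{w=t}$ is a Laurent monomial in the same extended cluster. Being a polynomial, it is a cluster monomial. It involves neither $w$ nor $\xi$, so by Lemma~\ref{lem:stable} their order no longer matters.
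\end{proof}

\section{Values of circuits}
\label{sec:proof-circuits}

\begin{lemma}
\label{lem:potential}
Let $x\ne0$ be a value of a circuit. One can assign a matrix $M_F\in\mathfrak{sl}_3(\KK)$ to each face $F$ so that
\begin{itemize}
\item $M_F=M_j$ if $F$ meets the boundary between $u_j$ and $u_{j+1}$;
\item every wire is parallel for the matrices of both adjacent faces.
\end{itemize}
In particular, every nonzero value of the circuit is an eigenvector of $\delta_x$.
\end{lemma}

\begin{proof}
Given a wire, replace what it carries by an independent variable and recompute everything that depends on it. Then $x$ is homogeneous in this variable, so the wire has a current. The operations at the nodes are $\SL(V)$-equivariant. By the chain rule, at every node other than a source the incoming and outgoing currents have the same sum.

The disk is simply connected, so this conserved flow has a potential. That is, there are matrices $M_F$ which jump by twice the current across each wire, and which equal $M_j$ along the boundary. By \eqref{eq:constant}, a wire that is parallel for the matrix on one side is parallel for the matrix on the other.

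We now use induction along the dependence relation. Outputs of sources are covered by Lemma~\ref{lem:boundary}, and outputs of splitters by \eqref{eq:constant}. Consider a gate with inputs $a,b$, and the arc of wires that contains the $a$'s. Every wire in this arc carries $a$ or $a\times b$, so its current acts on $a$ by a constant. Hence, once the input $a$ has been treated, $a$ is parallel for all faces bordering this arc. This covers the outputs $a$, and symmetrically the outputs $b$. When both inputs have been treated, $a$ and $b$ are both parallel for a face where the two arcs meet, and so is $a\times b$. All currents at the gate act on $a\times b$ by constants. This covers the remaining outputs.

Finally, the two inputs of a root border a common face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:circuits}]
Call a wire \emph{inner} if it does not start at a source and does not end at a root adjacent to a source. We prove the first claim by induction on the number of inner wires.

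If there are none, every value has the form $\la u,u'\ra$ or $\la u\times u',u''\ra$ with distinct boundary variables. Up to sign it is given by a tree without crossings, and we are done.

Otherwise, take a connected component of the graph formed by the inner wires. All other wires at its nodes lead to the boundary, directly or through a root, and there is at least one such wire. An inner wire $e$ on the outer boundary of this component therefore borders a face that contains an arc of the boundary circle. Let $t$ be what $e$ carries. Cut $e$, and lead its two halves side by side to that arc. Feed the downstream half from a new source $w$. End the upstream half at a new root, whose other input comes from a new source $\xi$ next to $w$.

The result is a circuit with fewer inner wires, since gates and splitters accept arbitrary inputs. Because the dependence relation has no cycles, the upstream half still carries $t$, which does not involve $w$. The new root has value $x=\la t,\xi\ra$. Each nonzero value $z$ of the old circuit is $Y|_{w=t}$ for a value $Y$ of the new one.

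By induction, $Y$ is a signed cluster monomial. If $Y$ does not involve $w$, then $z=Y$. Otherwise $Y$ is homogeneous of positive degree in $w$, so $t\ne0$, and $x$ is also a signed cluster monomial. The face between $w$ and $\xi$ borders the wire carrying $t$. Lemma~\ref{lem:potential} thus supplies both hypotheses of Proposition~\ref{prop:subst}, and $z$ is a signed cluster monomial.

For the second claim, multiply the values one at a time, using Lemma~\ref{lem:potential} and the last statement of Lemma~\ref{lem:extreme}.
\end{proof}

\section{Layouts}
\label{sec:layouts}

In this section and the next, $W$ is a non-elliptic web that the algorithm turns into a tree. Call a diagram \emph{intermediate} if it is obtained from $W$ by arborizing steps. A step never joins two components. Confluence therefore implies the following.
\begin{equation}
\label{eq:intermediate}
\parbox{0.8\textwidth}{An intermediate diagram is connected. In any step that applies to it, the edge $e_m$ lies on a cycle. If it has a cycle, then some step applies.}
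\end{equation}
In particular, it has no branch of type $(ab)(ac)$ or $a((ab)c)$, since a step would apply inside such a branch. It has no branch of type $aa$ either, since its invariant is nonzero.

We encode intermediate diagrams by planar graphs that are part web and part circuit.

\begin{definition}
\label{def:layout}
A \emph{layout} is a graph drawn in the disk without crossings. It has undirected \emph{plain} edges, and directed \emph{wires} labeled by types. Its nodes are of four kinds.
\begin{itemize}
\item A \emph{source} is a boundary vertex $s$. All its edges are outputs of type $s$.
\item A \emph{plain node} has three plain edges.
\item A \emph{relay} has, in cyclic order, an input of some type $s$, a plain edge, zero or more outputs of type $s$, and a second plain edge.
\item A \emph{gate} has two inputs, of types $a$ and $b$, and outputs of types $a$, $b$, $ab$. The inputs bound two sectors. A sector containing outputs is a \emph{wing}, and there is at least one wing. Read from the input $a$ to the input $b$, a wing is a word in the letters $a,b,ab$. This word may not begin with $a$, end with $b$, or have a $b$ before an $a$.
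\end{itemize}
The wires of each type $s$ must form a disjoint union of trees, called \emph{nets}. Each net is directed away from its \emph{origin}, which is either the source $s$ or a gate with inputs $a,b$ such that $ab=s$.

The layout \emph{represents} the diagram obtained from its plain edges by attaching to each relay a branch of the type of its input. We require the product $ab$ of each gate to occur within one of these branches.
\end{definition}

\subsection*{Pruning}
Suppose that an edge has been declared an output at one end and is still plain at the other. We then declare it an input at the other end. A plain node thereby becomes a relay. A relay with input $a$ that receives an input $b$ becomes a gate, and its remaining plain edge is declared an output of type $ab$. We repeat this for as long as possible. It does not change the diagram $D$ being described. For an intermediate $D$ there are two outcomes.

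If $D$ has a cycle, we reach a layout representing $D$. Its plain edges are those left in $D$ after leaves are repeatedly deleted.

If $D$ is a tree, no plain edge survives, and exactly one edge is an output at both ends. Put a root on this edge and a splitter next to each source. The condition on wings implies the condition on arcs in Definition~\ref{def:circuit}. There is no cycle of dependence, because nets are trees and $ab$ is larger than $a$ and $b$. So we have a circuit with value $\pm[D]$.

To start the process, take $W$, declare every edge at a boundary vertex to be an output there, and prune.

\subsection*{Angles}
We give the edges at each node \emph{slopes}, listed below in cyclic order.
\begin{center}
\begin{tabular}{l|l}
source & all outputs $0$\\
plain node & $0,\ 2,\ 4,\ 6$\\
relay & input $0$, plain edge $2$, outputs $3$, plain edge $4$, input $6$\\
empty sector of a gate & input $a$: $0$, \ input $b$: $2$\\
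wing of a gate & input $a$: $0$, \ outputs $b,\,ab,\,a$: $1,\,2,\,3$, \ input $b$: $4$
\end{tabular}
\end{center}
The \emph{bend} of a corner is the slope of its second edge minus the slope of its first. Its \emph{angle} is $3$ minus its bend. (The unit is $60^\circ$. The dual of a web is tiled by equilateral triangles, and each node stands for a union of them.) The bends at a node other than a source add up to $6$, or to $8$ for a gate with two wings. Pruning changes no angle.

A corner is \emph{concave} if its angle is at least $3$. The concave corners lie between two outputs, and are of three kinds: two equal types (angle $3$); the letters $a,ab$ or $ab,b$ of a wing (angle $4$); and the letters $a,b$ (angle $5$).

A face is \emph{interior} if it contains no arc of the boundary circle. Its angle is the sum of the angles of its corners. We shall maintain the following condition:
\begin{equation}
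\label{eq:curvature}
\text{the angle of every interior face is even and at least $6$.}
\end{equation}
It holds for $W$. Indeed, a corner there has angle $1$ at an internal vertex and $3$ at a boundary vertex, and $W$ is bipartite and non-elliptic. Call an interior face with $j$ concave corners \emph{tight} if its angle is less than $6+2j$.

\begin{lemma}
\label{lem:move}
Suppose that a layout represents an intermediate diagram $D$, satisfies \eqref{eq:curvature}, and has a tight face. Then one can pass to a graph with fewer nodes which describes $D$, or a diagram obtained from $D$ by one step. After pruning, this graph gives either a circuit or a layout satisfying \eqref{eq:curvature}.
\end{lemma}

\begin{proof}
Let $F$ be tight, with $j$ concave corners. Then $j\ge1$. No edge is an output at both ends, so each concave corner of $F$ is followed by a corner that is not concave. All angles are positive, so the angle of $F$ is at least $4j$. By parity, either $j=2$ and the corners have angles $3,1,3,1$, or $j=1$ and $F$ has angle $6$.

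A corner of angle $1$ lies between two edges that meet at one vertex of $D$. These are two plain edges, an input and a plain edge, two inputs, or an input and an output $ab$. A corner of angle $2$ that contains an input lies between an input $a$ and an output $b$ of a gate. Up to symmetry, this leaves the following sequences of angles around $F$.
\begin{itemize}
\item[(a)] $(3,1,3,1)$. Two wires of type $a$ and two of type $b$ enter two gates.
\item[(b)] $(5,1)$. Outputs $a,b$ of one gate are the inputs of another.
\item[(c)] $(3,2,1)$. Two wires of type $a$ enter two gates, and an output $b$ of the first is the other input of the second.
\item[(d)] $(4,1,1)$. Outputs $a,ab$ of a gate enter two nodes joined by an edge. If this edge were a wire, $D$ would have a branch of type $(ab)(ac)$ or $a((ab)c)$. So it is plain, and both nodes are relays.
\item[(e)] $(3,1,1,1)$. Two wires of type $a$ enter the ends of a path of three nodes. This is the configuration of a step in $D$. By \eqref{eq:intermediate}, the edge $e_m$ at the middle node is plain. There are two possibilities.
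\begin{itemize}
\item[(e1)] The path is plain, its ends are relays, and its middle is a plain node.
\item[(e2)] One end is a gate, whose output $ab$ enters the middle node. The middle node and the other end are relays joined by a plain edge.
\end{itemize}
\end{itemize}

In every case we collapse $F$. The two wires leaving a corner of angle $3$ are identified, and all other edges of $F$ are contracted. This merges several nodes into one, which we now describe. Wings are read from the input $a$.

In (a), the new node is a gate having the wings of both old gates. In (b), the letters $a,b$ in the wing of the first gate are replaced by the wing of the second. In (c), the initial letter $b$ in the wing of the first gate is replaced by the wing of the second. In these three cases $D$ does not change.

In (d) and (e2), let the relays with inputs $a$ and $ab$ have $i$ and $k$ outputs, respectively. The letters $a,ab$ in case (d), or the initial letter $ab$ in case (e2), are replaced by the word
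\[
ab,\ \underbrace{a,\dots,a}_{i},\ \underbrace{ab,\dots,ab}_{k},\ a .
\]
The first and last letters are the remaining plain edges of the two relays, now declared outputs. In (e1), the new node is a relay. Its outputs are those of the two old relays and, between them, the edge $e_m$, now declared an output of type $a$. In these three cases $D$ changes by one arborizing step. In (d) and (e2), the path of that step begins at the top vertex of the branch $ab$.

Each new wing satisfies the conditions of Definition~\ref{def:layout}. Nets remain trees, and no branch type disappears from $D$.

It remains to compare angles. Contracting an edge adds the two angles on each of its sides, and the table of slopes shows that these sums are the angles prescribed at the new node. For example, in (d) let the edges before and after the letters $a,ab$ have slopes $\theta$ and $\theta'$. The outer corners acquire the angles $\theta+1$ and $1+(5-\theta')$. These are the angles $3-(2-\theta)$ before a letter $ab$ and $3-(\theta'-3)$ after a letter $a$. The middle corner acquires the angle $4$, $3$ or $2$, according as two, one or none of $i,k$ are positive, again as prescribed. Case (e2) is the same. In (b) and (c), the inserted wing keeps its slopes. In (e1), each corner next to $e_m$ gains $1$, as it should. In (a), no surviving corner changes. Thus all faces other than $F$ keep their angles.
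\end{proof}

\section{Proof of the main theorem}
\label{sec:proof-main}

The next lemma says that a layout without tight faces has no short cycles, provided that an entire path in a net counts for little.

\begin{lemma}
\label{lem:girth}
Consider a layout without tight faces. Let $Z$ be a simple cycle formed by plain edges and by $k$ paths in nets of different types, joined at $n$ nodes. Then $n+k\ge6$.
\end{lemma}

\begin{proof}
For a node $\nu$ on $Z$ or inside it, let $\beta(\nu)$ be the sum of the bends of its corners inside $Z$, and let $c(\nu)$ be the number of these corners that are concave. Euler's formula for the disk bounded by $Z$ gives
\[
\sum_{\nu\in Z}\bigl(3-\beta(\nu)\bigr)
=6+\sum_{F\text{ inside}}\bigl(\operatorname{angle}(F)-6\bigr)
+\sum_{\nu\text{ inside}}\bigl(\beta(\nu)-6\bigr).
\]
The last sum is nonnegative. Since no face is tight, the sum over faces is at least twice the number of concave corners inside $Z$. Putting $\tau(\nu)=3-\beta(\nu)-2c(\nu)$, we obtain
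\begin{equation}
\label{eq:gauss-bonnet}
\sum_{\nu\in Z}\tau(\nu)\ge6 .
\end{equation}

Call an output \emph{passing} if its node has an input of the same type. The table of slopes gives the following bounds, depending on the two edges of $Z$ at $\nu$. We use the fact that a run of corners with total bend at most $0$ includes a concave one.
\begin{itemize}
\item[(i)] For an input and an output of the same type, $\beta\ge3$, so $\tau\le0$.
\item[(ii)] For two outputs of the same type, $\beta=0$ or $\beta\ge2$, so $\tau\le1$.
\item[(iii)] At one of the $n$ joints, let $r$ of the two edges be passing outputs. If $r=0$ then $\beta\ge2$. If $r=1$ then $\beta\ge-1$ and $\beta\neq0$. If $r=2$ then $\beta\ge-2$. In each case $\tau\le1+r$.
\end{itemize}
A path in a net has a unique node closest to the origin. If this node is interior to the path, it is of kind (ii). If it is an endpoint, it adds at most $1$ to $r$ there. All other interior nodes of the path are of kind (i), and the path arrives at any other endpoint as an input. So the left side of \eqref{eq:gauss-bonnet} is at most $n+k$.
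\end{proof}

\begin{lemma}
\label{lem:one-net}
In a layout without tight faces, the wires of each type form a single net.
\end{lemma}

\begin{proof}
We use induction on the type. For a boundary vertex there is only one possible origin. Suppose that two gates have inputs $a$ and $b$. Both gates lie on the net of $a$ and on the net of $b$. Choose them so that the path between them in the net of $a$ meets no other such gate.

The types $a$ and $b$ are distinct and have the same variance, whereas the inputs of an origin have the variance opposite to that of its net. Hence the only nodes common to the two nets are gates with inputs $a$ and $b$. The two paths between our gates therefore form a simple cycle with $n=k=2$, contradicting Lemma~\ref{lem:girth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Start with $W$, prune, and apply Lemma~\ref{lem:move} for as long as possible. The number of nodes decreases, so the process stops. If it stops with a circuit, then $\pm[W]$ is its value, and Theorem~\ref{th:circuits} and Lemma~\ref{lem:stable} finish the proof.

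Otherwise it stops with a layout that has no tight faces and represents an intermediate diagram $D$ with a cycle. By \eqref{eq:intermediate}, a step applies to $D$, and its edge $e_m$ lies on a cycle. Use the notation of Definition~\ref{def:step}. That cycle passes through one of the edges $mp$ and $mq$, say $mq$. Then $mq$ is plain, and $q$ is a relay with input $s$.

If $mp$ is plain as well, then $p$ is a relay with input $s$, and $m$ is a plain node. By Lemma~\ref{lem:one-net}, the net of $s$ contains a path from $p$ to $q$. With the edges $pm$ and $mq$, it forms a simple cycle with $n=3$ and $k=1$.

If $mp$ is not plain, then $p$ is the top vertex of a branch of some type $su$, and $m$ is a relay with input $su$. Let $\nu$ be the origin of the net of $su$. It is a gate with an input $s$. Take the path from $\nu$ to $m$ in the net of $su$, the edge $mq$, and the path from $q$ to $\nu$ in the net of $s$. The types $s$ and $su$ have opposite variance, so they are not inputs of a common node. The origin of $s$ cannot have the larger type $su$ as an input. Thus the two nets meet only at $\nu$, and we have a simple cycle with $n=3$ and $k=2$.

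Both cases contradict Lemma~\ref{lem:girth}.
\end{proof}

\section{Proof of Theorem~\ref{th:counter}}
\label{sec:proof-counter}

We keep the notation of Section~\ref{sec:example}. For a covector $\ell$ and a vector $y$, put
\[
H(\ell)=\tr\bigl(y\mapsto\Phi(y)\times\ell\bigr),\qquad Q(y)=\la\Phi(y),y\ra .
\]
Up to sign, $H(\ell)$ is the invariant of a hexagon with legs $u_1,\dots,u_5,\ell$.

\subsection*{The tree is a web invariant}
Apply arborizing steps to the five quadrilaterals of $W_0$. The outer path becomes a branch computing $y_0=\Phi(u_0)\times u_6$ and then $\ell_0=y_0\times u_0$. The hexagon acquires the legs $u_1,\dots,u_5,\ell_0$. Hence $[W_0]=\pm H(\ell_0)$. By \eqref{eq:cross},
\[
\Phi(y)\times\ell_0=\la\Phi(y),u_0\ra\,y_0-\la\Phi(y),y_0\ra\,u_0 .
\]
The trace of this map is $\la\Phi(y_0),u_0\ra-\la\Phi(u_0),y_0\ra$. The second term vanishes by the definition of $y_0$, and the first is $z$. So $[W_0]=\pm z$, and a sign can be absorbed by reversing the cyclic order at one vertex of the tree. Expanding $\ell_0$ by \eqref{eq:cross}, we also get
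\begin{equation}
\label{eq:z-expanded}
z=Q(u_0)\,H(u_6)-\la u_6,u_0\ra\,H(\Phi(u_0)).
\end{equation}

After the substitution \eqref{eq:columns}, the invariant is still given by a tree. It is also still given by a non-elliptic web. Replace $u_6$ by a vertex joined to $v_8$ and $v_9$. Replace $u_2$ by a vertex with three neighbors: one joined to $v_2$ and $v_3$, one joined to $v_2$ and $a_2$, and one joined to $v_3$ and $b_2$. Do the same for $u_4$. Each replacement turns a quadrilateral into a hexagon, and one arborizing step recovers the two copies of the cross product.

\subsection*{Irreducibility}
The factors of an invariant of a connected semisimple group are themselves invariant. Applied to $\SL_3$, and to the group $\SL_2$ acting on each pair of columns in \eqref{eq:columns}, this shows that it suffices to factor polynomials in the entries of $u_0,\dots,u_6$.

Rename $(u_1,\dots,u_6)$ as $(p_1,\ell_1,p_2,\ell_2,p_3,\ell_3)$, and put $q_{ij}=\la\ell_i,p_j\ra$. The map $A\colon y\mapsto\Phi(y)\times\ell_3$ equals $\rho_3\rho_2\rho_1$, where
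\[
\rho_i(y)=(y\times p_i)\times\ell_i=\la\ell_i,y\ra\,p_i-q_{ii}\,y .
\]
Taking the trace gives
\[
H(\ell_3)=q_{13}q_{21}q_{32}-q_{11}q_{23}q_{32}-q_{22}q_{13}q_{31}-q_{33}q_{12}q_{21}.
\]
This is irreducible as a polynomial in the $q_{ij}$, being linear in $q_{12}$ with coprime coefficients. Where $\det(p_1,p_2,p_3)\ne0$, the $p_j$ and the $q_{ij}$ serve as coordinates. This determinant does not divide $H(\ell_3)$, which is nonzero when all $q_{ij}=1$. So $H(\ell_3)$ is irreducible. Writing $H(\ell)=\la\ell,h\ra$, we see that the entries of $h$ have no common factor, and that $h$ is not proportional to $p_3$. The image of $\Phi$ consists of all covectors vanishing on $p_3$, so $H(\Phi(u_0))\ne0$.

The invariant $Q(u_0)$ is also irreducible. It is the cluster variable of $\Gr_{3,8}$ whose web has a hexagon through a boundary vertex \cite[Example~8.6]{FP}.

By \eqref{eq:z-expanded}, $z=\la u_6,g\ra$ with $g=Q(u_0)\,h-H(\Phi(u_0))\,u_0$. If $z$ were reducible, the entries of $g$ would have a common irreducible factor. This factor would divide $g\times u_0=Q(u_0)\,(h\times u_0)$. The entries of $h\times u_0$ have no common factor, so the factor would be $Q(u_0)$. Then $Q(u_0)$ would divide $H(\Phi(u_0))$. This is impossible, since the former is quadratic in $u_0$ and the latter is linear and nonzero.

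\subsection*{The invariant is not a cluster monomial}
By Lemma~\ref{lem:stable}, it suffices to work in $R_{0,10}$, using \eqref{eq:columns}. Suppose that $z$ is a signed cluster monomial. Insert a covector $\xi$ between $v_9$ and $v_{10}$, and apply Proposition~\ref{prop:subst} with $Y=z$, $w=v_{10}$ and $t=v_9$. Here $x=\la v_9,\xi\ra$ is a coefficient variable, so $z$ is an eigenvector of $\delta_x$. The matrix $M_j$ between $\xi$ and $w$ is zero, and $v_9$ is parallel for it by Lemma~\ref{lem:boundary} and \eqref{eq:current}. So $z|_{v_{10}=v_9}$ is zero or a signed cluster monomial. By \eqref{eq:z-expanded} it equals $Q(v_9)\,H$, where $H=H(\ell_3)$, and this is nonzero. Hence $H$ is a scalar multiple of a cluster monomial of $R_{0,9}$.

We show that total positivity forbids this. The map $A$ sends $V$ into the plane $L=\ker\ell_3$, so its restriction to $L$ has trace $H$. A direct computation gives
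\[
\rho_1(v_8)\times\rho_1(v_9)=P_{189}P_{123}\;v_2\times v_3,
\]
and similarly for $\rho_2$ and $\rho_3$. The determinant of $A$ on $L$ is therefore
\[
\Delta=P_{189}P_{123}P_{234}P_{456}P_{567}P_{789},
\]
a product of six distinct coefficient variables. For $y\in L$ we have $y\times Ay=-Q(y)\,\ell_3$. So the eigenvectors of $A$ in $L$ are the nonzero zeros of the quadratic form
\[
Q(y)=\bigl(q_{21}\la\ell_1,y\ra-q_{11}\la\ell_2,y\ra\bigr)\det(p_2,p_3,y)-q_{22}\la\ell_1,y\ra\det(p_1,p_3,y).
\]
At the points $v_9$ and $y_1=q_{32}\,p_3-q_{33}\,p_2$ of $L$, it takes the values
\begin{align*}
Q(v_9)&=(P_{156}P_{239}-P_{123}P_{569})P_{479}-P_{179}P_{239}P_{456},\\
Q(y_1)&=-P_{147}P_{456}P_{789}\,(P_{237}P_{489}-P_{234}P_{789}).
\end{align*}
The first is the cluster variable mentioned above. The bracket in the second is given by a tree without crossings, so it is a cluster variable too. (To confirm the signs, take $v_i=(1,i,i^2)$. These two invariants then equal $16416$ and $396$.)

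Thus, at every totally positive point, $Q$ takes both signs on $L$. So $A$ has a real eigenvector in $L$, and
\[
H^2\ge4\Delta .
\]
On the other hand, $H^2/\Delta$ is a scalar multiple of a Laurent monomial in an extended cluster. The elements of an extended cluster take arbitrary positive values on the totally positive Grassmannian. A Laurent monomial that is bounded away from zero there must be constant. Then $\Delta$ is proportional to a square, which is false. This contradiction completes the proof. \qed

\end{document}
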